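\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\pf}{\par\noindent\emph{Proof}. \newline}
\newcommand{\qedref}[1]{\par\hfill$\square_{\ref{#1}}$\par\medskip}

\title{Calkin algebras remember}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that the simple Calkin algebra of a Hilbert space determines the dimension of the space. Consequently, the quotients of the algebras $\B(\ell_2(\mu))$ by their proper nonzero closed ideals are pairwise non-isomorphic.
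\end{abstract}

\maketitle

\section{Introduction}

Our subject is the isomorphism problem for quotients of type I factors.
Each of these quotients depends on two cardinals, and we begin by recalling how.

\begin{definition}
\label{defsmall} Small operators. \newline
Let $H$ be a complex Hilbert space and let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item [$(\aleph)$] The support of $T\in\B(H)$ is $\supp T=(\ker T)^\perp$.
\item [$(\beth)$] The rank $\rk T$ is the Hilbert dimension of $\supp T$, or equivalently of the closure of $\ran T$.
\item [$(\gimel)$] The ideal $\K_\kappa$ is the norm closure of $\{T\in\B(H):\rk T<\kappa\}$.
\end{enumerate}
\end{definition}

Gramsch, \cite{Gramsch}, and Luft, \cite{Luft}, proved that if $\dim H=\mu$ then the proper nonzero closed ideals of $\B(H)$ are exactly the ideals $\K_\kappa$ for $\aleph_0\leq\kappa\leq\mu$, and that these are distinct.
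So the following list of quotients is complete.

\begin{definition}
\label{defcalkin} Calkin algebras. \newline
Let $\kappa\leq\mu$ be infinite cardinals.
\begin{enumerate}
\item [$(\aleph)$] $\Q_{\kappa,\mu}$ is the C$^*$-algebra $\B(\ell_2(\mu))/\K_\kappa$.
\item [$(\beth)$] The simple Calkin algebra of dimension $\kappa$ is $\Q_\kappa=\Q_{\kappa,\kappa}$.
\end{enumerate}
\end{definition}

Automorphisms of these algebras are studied in \cite{Farah} and \cite{FMS}.
Here we ask whether the list contains repetitions.
The lattice of ideals reduces this to the simple case: can $\Q_\kappa$ be isomorphic to $\Q_\lambda$ for $\kappa<\lambda$?

Three elementary invariants bear on the question.
The cardinality of $\Q_\kappa$ is $2^\kappa$, so the answer is negative under GCH.
The Fredholm index singles out $\Q_{\aleph_0}$, and the ordering of the projections of $\Q_\kappa$ determines $\cf(\kappa)$.
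These invariants say nothing about uncountable $\kappa<\lambda$ with $2^\kappa=2^\lambda$ and $\cf(\kappa)=\cf(\lambda)$.
After adding $\aleph_{\omega_1+1}$ Cohen reals to a model of GCH, both $(\aleph_1,\aleph_{\omega_1})$ and $(\aleph_\omega,\aleph_{\omega+\omega})$ are such pairs.
We know of no earlier result on the Calkin algebras in this case.

The question is the noncommutative form of a problem of Comfort, \cite{Comfort}, who asked whether $\mathcal{P}(\kappa)/[\kappa]^{<\kappa}$ determines $\kappa$.
There too the issue is the case of equal powers and equal cofinalities, see \cite{HvM}.
Van Douwen, \cite{vD}, showed that there is at most one $n\in\omega$ for which the Boolean algebra of $\aleph_n$ is isomorphic to that of another cardinal.
For the ideal of finite sets the corresponding problem was reduced to the pair $(\aleph_0,\aleph_1)$ by Balcar and Frankiewicz, \cite{BF}.
This last case, the Katowice problem, was recently settled by Po\'or and Zhang, \cite{PZ}.
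Such results do not transfer to operators, since an isomorphism of Calkin algebras need not respect the diagonals.

We shall prove in ZFC that $\Q_\kappa\cong\Q_\lambda$ implies $\kappa=\lambda$.
It follows that the isomorphism type of $\Q_{\kappa,\mu}$, and even its Morita equivalence class, determines both $\kappa$ and $\mu$.

An isomorphism between $\Q_\kappa$ and $\Q_\lambda$ provides $\lambda$ many projections on $\ell_2(\kappa)$ over which arbitrary contractions can be glued together.
This is an operator version of the strong Q-sequences of Szyma\'nski and Zhou, see \cite{Steprans}.
In Section \ref{secglue} we use the gluing to send vectors into prescribed rows of $\ell_2(\kappa\times\kappa)$.
In Section \ref{secsing} we show that for a singular $\kappa$ this contradicts the existence of a scale of length $\kappa^+$.
In Section \ref{secreg} we treat a regular $\kappa$, by showing that $\mathfrak{b}_\kappa$ can be neither below $\lambda$ nor above $\kappa^+$.
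The comparison of rows across an isomorphism comes from the work on the Katowice problem, \cite{BF} and \cite{CDHV}, and letting a strong Q-sequence select sets of rows is a step in \cite{PZ}.

We write $(\delta_i:i<\kappa)$ for the usual basis of $\ell_2(\kappa)$, and $P_x$ for the projection onto $\ell_2(x)$ when $x\subseteq\kappa$.
The class of $T$ in the relevant quotient is $[T]$, we call $T$ a lift of $[T]$, and $T\equiv T'$ means $[T]=[T']$.
A statement holds for \emph{almost all} $i<\kappa$ if it fails for fewer than $\kappa$ of them.
Isomorphisms preserve adjoints unless stated otherwise, and infinite sums of operators converge strongly.
The background on scales can be found in \cite{AM}.

\section{Cofinality and gluing}
\label{secglue}

We first collect some routine facts.

\begin{lemma}
\label{lembasic} Let $\kappa\leq\mu$ be infinite cardinals and let $H=\ell_2(\mu)$.
\begin{enumerate}
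\item [$(a)$] If $E,N\subseteq H$ are closed subspaces, $\dim E$ is infinite and $\dim N<\dim E$, then $\dim(E\cap N^\perp)=\dim E$.
\item [$(b)$] Contractions of $\Q_{\kappa,\mu}$ lift to contractions, and projections lift to projections. A projection belongs to $\K_\kappa$ iff its rank is below $\kappa$.
\item [$(c)$] If $T\in\K_\kappa$ and $\varepsilon>0$ then there is a closed subspace $N$ such that $\dim N<\kappa$ and $\|Tv\|\leq\varepsilon\|v\|$ for all $v\perp N$. If $\cf(\kappa)>\omega$ then $\rk T<\kappa$, so $\varepsilon=0$ is allowed.
\item [$(d)$] If $\kappa>\aleph_0$ and $\dim N<\kappa$ then fewer than $\kappa$ members of any orthonormal family fail to be orthogonal to $N$.
\item [$(e)$] If $\mu>\aleph_0$, $S\subseteq\B(H)$ and $|S|<\mu$, then there are $\mu$ many pairwise orthogonal projections of rank $\mu$ which commute with every member of $S$.
\end{enumerate}
\end{lemma}

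\pf
For $(a)$, the orthogonal complement of $E\cap N^\perp$ in $E$ is the support of the projection of $E$ into $N$, so its dimension is at most $\dim N$.

Contractions lift from any quotient of a C$^*$-algebra.
If $T$ is a self-adjoint lift of a projection then $T-1_{[1/2,\infty)}(T)$ is the product of $T^2-T$ and a bounded Borel function of $T$, so $1_{[1/2,\infty)}(T)$ is also a lift.
By $(a)$, a projection of rank at least $\kappa$ has distance at least $1$ from every operator of rank below $\kappa$.
This gives $(b)$.

For $(c)$ take the support of an operator of rank below $\kappa$ which is $\varepsilon$-close to $T$.
If $\cf(\kappa)>\omega$ then the operators of rank below $\kappa$ already form a closed set.
For $(d)$, each member of an orthonormal basis of $N$ is orthogonal to all but countably many members of the family.

Finally, write $H$ as an orthogonal sum of cyclic subspaces for the unital C$^*$-algebra generated by $S$.
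Each of them has dimension at most $|S|+\aleph_0<\mu$, so there are $\mu$ of them.
Divide them into $\mu$ groups of size $\mu$ to get $(e)$.
\qedref{lembasic}

The separable case is handled by the usual index argument.

\begin{claim}
\label{clmindex} If $\lambda>\aleph_0$ then $\Q_{\aleph_0}\not\cong\Q_\lambda$.
\end{claim}

\pf
The Fredholm index shows that the unitary group of $\Q_{\aleph_0}$ is disconnected.
The unitary group of $\B(\ell_2(\lambda))$ is connected, so it suffices to lift every unitary of $\Q_\lambda$ to a unitary.

Let $T=V|T|$ be the polar decomposition of some lift.
Then $|T|\equiv 1$, so $V$ is a lift as well, and the ranks of $1-V^*V$ and $1-VV^*$ are bounded by an infinite $\rho<\lambda$.
Choose a projection $E\leq V^*V$ of rank $\rho$.
The kernel and the cokernel of the partial isometry $V(1-E)$ both have dimension $\rho$.
Hence it extends to a unitary, which is the required lift.
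\qedref{clmindex}

The next statement parallels a familiar property of $\mathcal{P}(\mu)/[\mu]^{<\mu}$.

\begin{theorem}
\label{thmcof} Recovering the cofinality. \newline
The least size of a family of pairwise orthogonal projections of $\Q_\mu$ which has no least upper bound among the projections is $\cf(\mu)$. \newline
Hence $\Q_\kappa\cong\Q_\lambda$ implies $\cf(\kappa)=\cf(\lambda)$.
\end{theorem}

\pf
The sum of a finite orthogonal family is its least upper bound.
Suppose that $\aleph_0\leq\tau<\cf(\mu)$ and that $P_i$ is a projection on $\ell_2(\mu)$ for each $i<\tau$.
Let $P$ project onto the closed span of their ranges.
If $(1-F)P_i\equiv 0$ for every $i$ then $\rk((1-F)P)\leq\sum_{i<\tau}\rk((1-F)P_i)<\mu$.
So $[P]$ is the least upper bound of the $[P_i]$.

Now let $\tau=\cf(\mu)$ and write $\mu=\sum_{i<\tau}\mu_i$ with $\mu_i<\mu$.
Choose pairwise orthogonal projections $P_i$ of rank $\mu$, and let $F$ be a projection such that $[F]\geq[P_i]$ for all $i<\tau$.
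Put $\varepsilon_i=2^{-i}$ if $\tau=\omega$, and $\varepsilon_i=0$ otherwise.
By Lemma \ref{lembasic}$(a),(c)$ there are projections $E_i\leq P_i$ of rank $\mu_i$ with $\|(1-F)E_i\|\leq\varepsilon_i$.
Then $E=\sum_iE_i$ has rank $\mu$, $(1-F)E\equiv 0$, and $EP_i=E_i\equiv 0$.
Thus $[F]-[E]$ is a strictly smaller upper bound.
\qedref{thmcof}

We turn to the main tool.
It is phrased in terms of a fixed decomposition of $\ell_2(\kappa)$.

\begin{definition}
\label{defrows} Rows. \newline
Fix a bijection $(\nu,\eta)\mapsto\nu*\eta$ from $\kappa\times\kappa$ onto $\kappa$.
\begin{enumerate}
\item [$(\aleph)$] $U_\nu$ is the isometry of $\ell_2(\kappa)$ defined by $U_\nu\delta_\eta=\delta_{\nu*\eta}$.
\item [$(\beth)$] The $\nu$th row is the projection $B_\nu=U_\nu U_\nu^*$.
\item [$(\gimel)$] For $x\subseteq\kappa$ we let $B(x)=\sum_{\nu\in x}B_\nu$.
\end{enumerate}
\end{definition}

\begin{lemma}
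\label{lemglue} Gluing. \newline
Assume that $\aleph_0<\kappa<\lambda$ and that $\Phi:\Q_\kappa\rightarrow\Q_\lambda$ is an isomorphism.
Then there are pairwise orthogonal projections $(Z_\alpha:\alpha<\lambda)$ on $\ell_2(\lambda)$, and projections $z_\alpha$ of rank $\kappa$ on $\ell_2(\kappa)$ with $\Phi[z_\alpha]=[Z_\alpha]$, which have the following property.

Suppose that for each $\alpha<\lambda$ we are given an orthonormal family $(v^\alpha_i:i<\kappa)$ in $\ran z_\alpha$ and a function $m_\alpha\in{}^\kappa\kappa$.
Then there is one contraction $a$ on $\ell_2(\kappa)$ such that for every $\alpha<\lambda$ and almost all $i<\kappa$:
\begin{enumerate}
\item [$(a)$] $av^\alpha_i$ is within $1/4$ of a unit vector of $\ran B_{m_\alpha(i)}$.
\item [$(b)$] If $\cf(\kappa)>\omega$ then $av^\alpha_i$ is itself a unit vector of $\ran B_{m_\alpha(i)}$.
\end{enumerate}
\end{lemma}

\pf
Choose a lift of $\Phi[U_\nu]$ for each $\nu<\kappa$.
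Lemma \ref{lembasic}$(e)$ gives pairwise orthogonal projections $(Z_\alpha:\alpha<\lambda)$ of rank $\lambda$ which commute with these $\kappa$ operators.
Let $z_\alpha$ be a projection lifting $\Phi^{-1}[Z_\alpha]$.
Then $\rk z_\alpha=\kappa$, and $z_\alpha U_\nu\equiv U_\nu z_\alpha$ for all $\alpha$ and $\nu$.

Let the vectors $v^\alpha_i$ and the functions $m_\alpha$ be given.
Put $\varepsilon=1/12$ if $\cf(\kappa)=\omega$, and $\varepsilon=0$ otherwise.
For a fixed $\alpha$ we choose, by recursion on $i<\kappa$, orthonormal vectors $w^\alpha_i\in\ran z_\alpha$ such that $w^\alpha_i$ is within $2\varepsilon$ of a unit vector of $\ran B_{m_\alpha(i)}$.

At stage $i$ let $\nu=m_\alpha(i)$, and let $F$ project onto the orthogonal complement of $\{w^\alpha_j:j<i\}$ in $\ran z_\alpha$.
Since $F\equiv z_\alpha$ we have
$$
(1-F)U_\nu z_\alpha\equiv(1-z_\alpha)z_\alpha U_\nu=0.
$$
By Lemma \ref{lembasic}$(a),(c)$ there is a unit vector $u\in\ran z_\alpha$ with $\|(1-F)U_\nu u\|\leq\varepsilon$.
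Let $w^\alpha_i$ be the normalization of $FU_\nu u$.
Then $\|w^\alpha_i-U_\nu u\|\leq 2\varepsilon$, as required.

Let $a_\alpha$ be the partial isometry which sends each $v^\alpha_i$ to $w^\alpha_i$ and vanishes on the orthogonal complement of the $v^\alpha_i$.
Thus $a_\alpha=z_\alpha a_\alpha z_\alpha$.
Choose contractions $A_\alpha$ lifting $\Phi[a_\alpha]$.
The $Z_\alpha$ are pairwise orthogonal, so $A=\sum_{\alpha<\lambda}Z_\alpha A_\alpha Z_\alpha$ is a contraction and $AZ_\alpha=Z_\alpha A_\alpha Z_\alpha\equiv A_\alpha$.
Let $a$ be a contraction lifting $\Phi^{-1}[A]$.
For every $\alpha$ we have $az_\alpha\equiv a_\alpha$.
By Lemma \ref{lembasic}$(c),(d)$ it follows that $\|av^\alpha_i-w^\alpha_i\|\leq\varepsilon$ for almost all $i$.
For such $i$ the vector $av^\alpha_i$ is within $3\varepsilon$ of a unit vector of $\ran B_{m_\alpha(i)}$, which proves $(a)$ and $(b)$.
\qedref{lemglue}

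\section{Singular dimension}
\label{secsing}

In this section the smaller cardinal is singular.
We need the following theorem of Shelah, \cite[Chapter II, Theorem 1.5]{Shelah}.
For functions on a regular cardinal $\theta$, the relation $f<^*h$ means that $f(k)<h(k)$ for all sufficiently large $k<\theta$.

\begin{theorem}
\label{thmscale} Let $\kappa>\cf(\kappa)=\theta$. \newline
There are an increasing sequence $(\kappa_k:k<\theta)$ of regular cardinals with limit $\kappa$, and a sequence $(h_\alpha:\alpha<\kappa^+)$ which is $<^*$-increasing and cofinal in $\prod_{k<\theta}\kappa_k$.
\end{theorem}
\qedref{thmscale}

The gluing lemma allows us to store unboundedly many values of $h_\alpha$ in a single vector, in a way which survives small perturbations of that vector.
But $\ell_2(\kappa)$ has a dense subset of size $\kappa$, and $\kappa$ many vectors cannot store the entire scale.

\begin{theorem}
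\label{thmsing} If $\kappa$ is singular and $\kappa<\lambda$ then $\Q_\kappa\not\cong\Q_\lambda$.
\end{theorem}

\pf
Suppose that there is an isomorphism, and let $(z_\alpha:\alpha<\lambda)$ be given by Lemma \ref{lemglue}.
Fix an orthonormal basis $(v^\alpha_i:i<\kappa)$ of each $\ran z_\alpha$.
Let $\theta=\cf(\kappa)$, so $\theta^+<\kappa$.
Take $(\kappa_k:k<\theta)$ and $(h_\alpha:\alpha<\kappa^+)$ from Theorem \ref{thmscale}.
Omitting an initial segment of the coordinates, we may assume that $\kappa_0>\theta^+$.

Choose $p:\kappa\rightarrow\theta^+$ all of whose fibers have size $\kappa$, and choose an injection $e_\gamma:\gamma\rightarrow\theta$ for each $\gamma<\theta^+$.
For $j<\theta^+$ and $\alpha<\lambda$ define $m^j_\alpha\in{}^\kappa\kappa$ by
$$
m^j_\alpha(i)=
\begin{cases}
h_\alpha(e_{p(i)}(j)) & \text{if } \alpha<\kappa^+ \text{ and } j<p(i),\\
0 & \text{otherwise.}
\end{cases}
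$$
For each $j$, apply Lemma \ref{lemglue} to $(m^j_\alpha:\alpha<\lambda)$ and obtain a contraction $a_j$.
Let $X^j_\alpha$ be the set of $i<\kappa$ at which clause $(a)$ of the lemma fails for $a_j$ and $\alpha$, so $|X^j_\alpha|<\kappa$.

Fix a dense set $D\subseteq\ell_2(\kappa)$ of size $\kappa$.
For $d\in D$ let
$$
S(d)=\{\nu<\kappa: B_\nu a_jd\neq 0 \text{ for some } j<\theta^+\}.
$$
A vector has nonzero components in only countably many rows, so $|S(d)|\leq\theta^+$.
We claim:
\begin{enumerate}
\item [$(*)$] For every $\alpha<\kappa^+$ there is $d\in D$ such that $h_\alpha(k)\in S(d)$ for unboundedly many $k<\theta$.
\end{enumerate}

Fix $\alpha<\kappa^+$.
Since $\cf(\kappa)=\theta$, there is $\rho<\kappa$ for which the set $J=\{j<\theta^+:|X^j_\alpha|\leq\rho\}$ has size $\theta^+$.
Choose $\gamma<\theta^+$ with $|J\cap\gamma|=\theta$.
The set $\bigcup_{j\in J}X^j_\alpha$ has size at most $\rho\cdot\theta^+<\kappa$, so there is $i$ outside it with $p(i)=\gamma$.
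Pick $d\in D$ such that $\|d-v^\alpha_i\|<1/2$.
If $j\in J\cap\gamma$ and $\nu=h_\alpha(e_\gamma(j))$ then $a_jd$ is within $3/4$ of a unit vector of $\ran B_\nu$.
Hence $B_\nu a_jd\neq 0$ and $\nu\in S(d)$.
As $e_\gamma$ is injective, this accounts for $\theta$ many values of $k$, and $(*)$ is proved.

For $d\in D$ define $f_d(k)=\sup(S(d)\cap\kappa_k)$.
Each $\kappa_k$ is regular and greater than $\theta^+$, so $f_d\in\prod_{k<\theta}\kappa_k$.
There are only $\kappa$ such functions, so some $\alpha<\kappa^+$ satisfies $f_d<^*h_\alpha$ for all $d\in D$.
For this $\alpha$ and any $d\in D$ we have $h_\alpha(k)\notin S(d)$ whenever $k$ is sufficiently large.
This contradicts $(*)$.
\qedref{thmsing}

\section{Regular dimension}
\label{secreg}

When $\kappa$ is regular, the role of the scale passes to the following cardinal.

\begin{definition}
\label{defb} The unbounding number. \newline
Let $\kappa$ be regular.
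\begin{enumerate}
\item [$(\aleph)$] A family $\mathcal{G}\subseteq{}^\kappa\kappa$ is bounded if there is $t\in{}^\kappa\kappa$ such that $g<^*t$ for every $g\in\mathcal{G}$.
\item [$(\beth)$] $\mathfrak{b}_\kappa$ is the least size of a family which is not bounded.
\end{enumerate}
\end{definition}

Until the end of the proof of Theorem \ref{thmreg} we assume that $\kappa$ is regular and uncountable, $\kappa<\lambda$, and $\Phi:\Q_\kappa\rightarrow\Q_\lambda$ is an isomorphism.
By Theorem \ref{thmcof} we have $\cf(\lambda)=\kappa$.
So $\lambda$ is singular, and in particular $\kappa^+<\lambda$.
Both cofinalities are uncountable, hence $T\equiv 0$ means $\rk T<\kappa$ on $\ell_2(\kappa)$ and $\rk T<\lambda$ on $\ell_2(\lambda)$.
We fix $Z_\alpha$ and $z_\alpha$ as in Lemma \ref{lemglue}.

The projections $z_\alpha$ need not be diagonal.
Our first step is to move them onto diagonal projections by a single operator.

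\begin{lemma}
\label{lemdiag} Diagonalization. \newline
There is an operator $C$ on $\ell_2(\kappa)$ such that for every $\alpha<\lambda$ there are $x_\alpha\in[\kappa]^\kappa$ and an operator $c_\alpha$ satisfying $P_{x_\alpha}=Cz_\alpha c_\alpha$.
\end{lemma}

\pf
Let $\{d_\nu:\nu<\kappa\}$ be dense in the unit sphere of $\ell_2(\kappa)$, and let $(v^\alpha_i:i<\kappa)$ be an orthonormal basis of $\ran z_\alpha$.
Choose $m_\alpha(i)$ so that $\|v^\alpha_i-d_{m_\alpha(i)}\|<1/2$.
Distinct basis vectors are at distance $\sqrt2$, so each $m_\alpha$ is injective.
Let $a$ be the contraction provided by Lemma \ref{lemglue}, and let $I_\alpha\in[\kappa]^\kappa$ be the set of $i$ for which its clause $(b)$ holds at $\alpha$.

The vectors $u_\nu=B_\nu ad_\nu$ are pairwise orthogonal and have norm at most $1$.
By Bessel's inequality the formula
$$
Cv=\sum_{\nu<\kappa}\langle av,u_\nu\rangle\,\delta_\nu
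$$
defines a contraction.
Suppose that $i\in I_\alpha$, and put $\nu=m_\alpha(i)$ and $w=av^\alpha_i$.
Since $w$ is a unit vector of $\ran B_\nu$, we get $Cv^\alpha_i=s^\alpha_i\delta_\nu$, where
$$
s^\alpha_i=\langle w,ad_\nu\rangle=1+\langle w,a(d_\nu-v^\alpha_i)\rangle.
$$
In particular $|s^\alpha_i|>1/2$.
Let $x_\alpha=\{m_\alpha(i):i\in I_\alpha\}$.
Define $c_\alpha\delta_{m_\alpha(i)}=v^\alpha_i/s^\alpha_i$ for $i\in I_\alpha$, and $c_\alpha\delta_\nu=0$ for $\nu\notin x_\alpha$.
Then $\|c_\alpha\|\leq 2$ and $Cz_\alpha c_\alpha=P_{x_\alpha}$.
\qedref{lemdiag}

We fix $C$, $x_\alpha$ and $c_\alpha$ as in the lemma.
Next we carry the rows over to $\ell_2(\lambda)$.

\begin{lemma}
\label{lemrows} There are pairwise orthogonal projections $(R_\nu:\nu<\kappa)$ on $\ell_2(\lambda)$ such that $[R_\nu]=\Phi[B_\nu]$.
\end{lemma}

\pf
At stage $\nu$ let $R$ be a projection lifting $\Phi[B_\nu]$, and let $E=\sum_{\xi<\nu}R_\xi$.
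Since $\nu<\cf(\lambda)$, we have $\rk(RE)\leq\sum_{\xi<\nu}\rk(RR_\xi)<\lambda$.
Let $R_\nu$ project onto $\ran R\cap\ker E$.
Then $R-R_\nu$ projects onto $\supp(ER)$, so $R_\nu\equiv R$.
\qedref{lemrows}

Write $R(x)=\sum_{\nu\in x}R_\nu$ for $x\subseteq\kappa$.
We do not claim that $R(x)$ lifts $\Phi[B(x)]$.
The rest of the argument measures the discrepancy between them along the graphs of functions.

\begin{definition}
\label{defgraph} Graphs. \newline
Let $g\in{}^\kappa\kappa$.
\begin{enumerate}
\item [$(\aleph)$] $V_g$ is the isometry of $\ell_2(\kappa)$ defined by $V_g\delta_\nu=\delta_{\nu*g(\nu)}$.
\item [$(\beth)$] $Y_g$ is a fixed lift of $\Phi[V_g^*]$.
\end{enumerate}
\end{definition}

Observe that $V_g^*B(x)=P_xV_g^*$ for every $x\subseteq\kappa$.

\begin{claim}
\label{clmthin} Graphs are thin. \newline
Let $g\in{}^\kappa\kappa$ and $I\subseteq\lambda$.
Suppose that for each $\alpha\in I$ we have an operator $L_\alpha$ on $\ell_2(\lambda)$ with $[Y_gL_\alpha]=\Phi[V_g^*B(x_\alpha)]$. \newline
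Then for all but at most $\kappa$ many $\alpha\in I$ there is $\rho<\lambda$ such that
$$
\rk(Y_gR_\nu)\leq\rho+\rk((1-L_\alpha)R_\nu)\quad\text{for every }\nu\in x_\alpha.
$$
\end{claim}

\pf
By Lemma \ref{lemdiag},
$$
V_g^*B(x_\alpha)=P_{x_\alpha}V_g^*=c_\alpha^*z_\alpha C^*V_g^*.
$$
Let $C_\alpha$ lift $\Phi[c_\alpha^*]$ and let $G$ lift $\Phi[C^*V_g^*]$.
Note that $G$ does not depend on $\alpha$.
We have $Y_gL_\alpha\equiv C_\alpha Z_\alpha G$, so the support $N_\alpha$ of $Y_gL_\alpha-C_\alpha Z_\alpha G$ has dimension below $\lambda$.
Since the $Z_\alpha$ are pairwise orthogonal, any vector $v$ satisfies $Z_\alpha Gv=0$ for all but countably many $\alpha$.
Therefore:
\begin{enumerate}
\item [$(**)$] For each $v\in\ell_2(\lambda)$, only countably many $\alpha\in I$ satisfy both $v\perp N_\alpha$ and $Y_gL_\alpha v\neq 0$.
\end{enumerate}

Suppose that the conclusion fails at every member of a set $J\subseteq I$ of size $\kappa^+$.
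As $\cf(\lambda)=\kappa$, we may shrink $J$ and find a cardinal $\rho\in[\kappa,\lambda)$ such that $\dim N_\alpha\leq\rho$ for all $\alpha\in J$.
For each $\alpha\in J$ some $\nu\in x_\alpha$ violates the inequality for this $\rho$.
Shrinking again, we may assume that the same $\nu$ serves all $\kappa^+$ members of $J$.
Put $\tau=\rk(Y_gR_\nu)$ and $r_\alpha=\rk((1-L_\alpha)R_\nu)$, so that $\rho+r_\alpha<\tau$ for every $\alpha\in J$.

Well-order $J$ so that the cardinals $r_\alpha$ do not decrease.
Let $J'$ consist of the first $\omega_1$ members, and let $\beta$ be the next one, which exists since $\kappa^+>\aleph_1$.
Let $N$ be the closed span of the spaces $N_\alpha$ and $\supp((1-L_\alpha)R_\nu)$ for $\alpha\in J'$.
Then $\dim N\leq\aleph_1\cdot(\rho+r_\beta)=\rho+r_\beta<\tau$.

By Lemma \ref{lembasic}$(a)$ there is a nonzero $v\in\supp(Y_gR_\nu)$ orthogonal to $N$.
We have $R_\nu v=v$ and $Y_gv\neq 0$.
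For every $\alpha\in J'$ we have $v\perp N_\alpha$ and $L_\alpha v=v$, whence $Y_gL_\alpha v\neq 0$.
This contradicts $(**)$.
\qedref{clmthin}

We apply the claim twice, with different choices of the operators $L_\alpha$.

\begin{theorem}
\label{thmreg} If $\kappa$ is regular and uncountable and $\kappa<\lambda$, then $\Q_\kappa\not\cong\Q_\lambda$.
\end{theorem}

\pf
Suppose otherwise, and keep the notation above.
By Lemma \ref{lembasic}$(d)$ and the regularity of $\kappa$, an operator of rank below $\kappa$ on $\ell_2(\kappa)$ annihilates all sufficiently late members of any orthonormal $\kappa$-sequence.
Since $\kappa^+<\lambda$, at least one of the following two cases occurs.

\medskip
\noindent\emph{Case 1}: $\mathfrak{b}_\kappa>\kappa^+$.

For $\alpha<\kappa^+$ let $T_\alpha$ be a self-adjoint lift of $[B(x_\alpha)]-\Phi^{-1}[R(x_\alpha)]$.
If $\nu\in x_\alpha$ then $B(x_\alpha)B_\nu=B_\nu$ and $R(x_\alpha)R_\nu=R_\nu$, and otherwise both products vanish.
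So $T_\alpha B_\nu\equiv 0$ for every $\nu<\kappa$.
Hence there is $t_\alpha\in{}^\kappa\kappa$ such that $T_\alpha\delta_{\nu*\eta}=0$ whenever $\eta\geq t_\alpha(\nu)$.

Choose $g$ with $t_\alpha<^*g$ for all $\alpha<\kappa^+$.
Then $T_\alpha V_g\delta_\nu=0$ for almost all $\nu$, so $T_\alpha V_g\equiv 0$.
Taking adjoints and applying $\Phi$, we obtain
$$
[Y_gR(x_\alpha)]=\Phi[V_g^*B(x_\alpha)]=\Phi[P_{x_\alpha}V_g^*]\neq 0
\quad\text{for all }\alpha<\kappa^+.
$$
Thus Claim \ref{clmthin} applies to $I=\kappa^+$ and $L_\alpha=R(x_\alpha)$.
Here $(1-L_\alpha)R_\nu=0$ for $\nu\in x_\alpha$.
So there are $\alpha<\kappa^+$ and $\rho<\lambda$ such that $\rk(Y_gR_\nu)\leq\rho$ for every $\nu\in x_\alpha$.
But then $\rk(Y_gR(x_\alpha))\leq\kappa\cdot\rho<\lambda$, contrary to the last display.

\medskip
\noindent\emph{Case 2}: $\mathfrak{b}_\kappa<\lambda$.

Let $\mathcal{G}\subseteq{}^\kappa\kappa$ be an unbounded family of size $\mathfrak{b}_\kappa$.
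We may assume that its members are non-decreasing.
This time let $L_\alpha$ be a lift of $\Phi[B(x_\alpha)]$ for each $\alpha<\lambda$.
The hypothesis of Claim \ref{clmthin} then holds for every $g$, with $I=\lambda$.
Since $\kappa\cdot|\mathcal{G}|<\lambda$, there is one $\alpha$ at which its conclusion holds for all $g\in\mathcal{G}$.

Let $x=x_\alpha$, and for $\nu\in x$ put
$$
r(\nu)=\mathfrak{b}_\kappa+\rk((1-L_\alpha)R_\nu).
$$
We have $r(\nu)<\lambda$, because $(1-B(x))B_\nu=0$.
By the choice of $\alpha$, for each $g\in\mathcal{G}$ there is $\rho_g<\lambda$ such that
$$
\rk(Y_gR_\nu)\leq\max\{\rho_g,r(\nu)\}\quad\text{for every }\nu\in x.
$$
For $\nu\in x$ let $W_\nu$ project onto the closed span of the spaces $\supp(Y_gR_\nu)$, taken over those $g\in\mathcal{G}$ for which $\rk(Y_gR_\nu)\leq r(\nu)$.
Then $W_\nu\leq R_\nu$ and $\rk W_\nu\leq r(\nu)<\lambda$.
Define
$$
F=\sum_{\nu\in x}(R_\nu-W_\nu).
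$$
For $\nu\in x$ we have $(1-F)R_\nu=W_\nu\equiv 0$.
For $g\in\mathcal{G}$ and $\nu\in x$, the operator $Y_g(R_\nu-W_\nu)$ vanishes if $\rk(Y_gR_\nu)\leq r(\nu)$, and otherwise its rank is at most $\rho_g$.
Hence $\rk(Y_gF)\leq\kappa\cdot\rho_g<\lambda$.

Let $E$ be a projection lifting $\Phi^{-1}[F]$.
Then $(1-E)B_\nu\equiv 0$ for $\nu\in x$, and $EV_g\equiv 0$ for $g\in\mathcal{G}$.
The first fact gives $t:x\rightarrow\kappa$ such that $E\delta_{\nu*\eta}=\delta_{\nu*\eta}$ whenever $\nu\in x$ and $\eta\geq t(\nu)$.
The second says that for each $g\in\mathcal{G}$ we have $E\delta_{\nu*g(\nu)}=0$ for almost all $\nu$.
So $g(\nu)<t(\nu)$ for all sufficiently large $\nu\in x$.
As the members of $\mathcal{G}$ are non-decreasing, the function $\nu\mapsto t(\min(x\setminus\nu))$ bounds $\mathcal{G}$.
This is a contradiction.
\qedref{thmreg}

All the cases are now in place.

\begin{theorem}
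\label{thmmain} The dimension is determined. \newline
Let $\kappa$ and $\lambda$ be infinite cardinals.
If $\Q_\kappa\cong\Q_\lambda$ then $\kappa=\lambda$.
\end{theorem}

\pf
Suppose that $\kappa<\lambda$.
Apply Claim \ref{clmindex} if $\kappa=\aleph_0$, Theorem \ref{thmsing} if $\kappa$ is singular, and Theorem \ref{thmreg} if $\kappa$ is regular and uncountable.
\qedref{thmmain}

The classification of the remaining quotients follows.

\begin{corollary}
\label{corall} Let $\kappa\leq\mu$ and $\kappa'\leq\mu'$ be infinite cardinals.
The following are equivalent:
\begin{enumerate}
\item [$(a)$] $\kappa=\kappa'$ and $\mu=\mu'$.
\item [$(b)$] $\Q_{\kappa,\mu}$ and $\Q_{\kappa',\mu'}$ are isomorphic.
\item [$(c)$] $\Q_{\kappa,\mu}$ and $\Q_{\kappa',\mu'}$ are Morita equivalent C$^*$-algebras.
\end{enumerate}
\end{corollary}

\pf
Clearly $(a)$ implies $(b)$, and $(b)$ implies $(c)$.

Assume $(c)$.
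The algebras are unital, so $\Q_{\kappa',\mu'}$ is isomorphic to the corner of some $M_n(\Q_{\kappa,\mu})$ given by a full projection.
Now $M_n(\Q_{\kappa,\mu})\cong\Q_{\kappa,\mu}$.
A full projection of $\Q_{\kappa,\mu}$ lifts to a projection outside $\K_\mu$, that is, to a projection of rank $\mu$.
Its corner is therefore isomorphic to $\Q_{\kappa,\mu}$, and $(b)$ holds.

Assume $(b)$.
By the theorem of Gramsch and Luft, the nonzero closed ideals of $\Q_{\kappa,\mu}$ are the ideals $\K_{\tau^+}/\K_\kappa$ for cardinals $\tau\in[\kappa,\mu]$ and the ideals $\K_\tau/\K_\kappa$ for limit cardinals $\tau\in(\kappa,\mu]$.
The least of them is $\K_{\kappa^+}/\K_\kappa$.
By Lemma \ref{lembasic}$(b)$ its nonzero projections are the classes of the projections of rank $\kappa$, so each of the corresponding corners is isomorphic to $\Q_\kappa$.
Hence $\Q_\kappa\cong\Q_{\kappa'}$, and $\kappa=\kappa'$ by Theorem \ref{thmmain}.
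Finally, the chain of proper closed ideals of $\Q_{\kappa,\mu}$ has the order type of the set of cardinals in $[\kappa,\mu]$.
Together with $\kappa$, this order type determines $\mu$.
\qedref{corall}

Lemma \ref{lemdiag} relies on the fact that a projection of $\B(H)$ is a sum of projections of rank one.
We have not found a substitute which works in an arbitrary factor, so we end with the following:

\begin{question}
\label{qfactor} Let $M$ and $N$ be $\sigma$-finite factors, and let $\kappa$ and $\lambda$ be uncountable.
Suppose that the simple quotients of $M\,\overline{\otimes}\,\B(\ell_2(\kappa))$ and $N\,\overline{\otimes}\,\B(\ell_2(\lambda))$ are isomorphic.
Must $\kappa=\lambda$?
\end{question}

\end{document}
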